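# The size of the time-invariant splitting graph, and the susceptibility of marginal hierarchical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Haslegrave constructed a random multigraph $M(\lambda)$ that is invariant under random vertex splitting, and proved that its expected size is finite. We prove that $\log\mathbb E|M(\lambda)|\sim e^\lambda/(2\lambda)$ and obtain the full asymptotic expansion. We also prove that $|M(\lambda)|$ has an exponential tail and analytic moments, find a limit law for its size, and show that convergence to $M(\lambda)$ has a cutoff. The same proof sharpens the estimate $\exp\exp\Theta(\lambda)$ of Easo, Hutchcroft and Kurrek for hierarchical percolation to an asymptotic formula for the logarithm of the susceptibility.

## 1. Introduction

In the *cluster process* with parameter $\lambda>0$, every vertex of a rooted multigraph splits in two at rate 1. Its edges, and the root mark if it has one, go independently to uniformly chosen offspring. The two offspring are joined by $\mathrm{Po}(\lambda/2)$ new edges, and only the component of the root is kept.

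There is also a synchronous version, in which all vertices split into $b\ge2$ offspring at integer times. Its invariant graph $G_b(\lambda)$ is the cluster of the origin in long-range percolation on the hierarchical lattice $\mathbb H^d_L$, where $b=L^d$ and the edge probabilities are $1-\exp(-b\lambda\|x-y\|^{-2d})$.

### Previous results

Georgakopoulos and Haslegrave [6] proved that the cluster process has a unique invariant law $M(\lambda)$ with finite expected root degree, that the process converges to it, and that $\mathbb E|M(\lambda)|<\infty$. They suggested that $\mathbb E|M(\lambda)|$ grows like $\lambda^{c\lambda}$, and left open even its continuity in $\lambda$. I know of no later results on $M(\lambda)$.

For the synchronous model, the same authors [5] proved $e^{c\lambda}<\mathbb E|G_b(\lambda)|<e^{e^{C\lambda}}$. The best estimate I know is that of Easo, Hutchcroft and Kurrek [4]:
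$$\log\log\mathbb E|G_b(\lambda)|=\Theta(\lambda).$$
For $G_b(\lambda)$, exponential tails and analyticity follow from general results on transitive models [2, 7], which do not cover $M(\lambda)$. In related work, Bäumler and Hutchcroft [3] show that an extra factor $\log\log\|x-y\|$ in the kernel is the threshold for a phase transition, and prove a hierarchical analogue of the Imbrie–Newman conjecture.

### New results

Recall that the exponential integral satisfies $\mathrm{Ei}'(x)=e^x/x$ and has the asymptotic expansion $\mathrm{Ei}(x)\sim\frac{e^x}{x}\sum_{k\ge0}k!\,x^{-k}$.

**Theorem 1.** For each $b\ge2$ there is a constant $C$ such that, as $\lambda\to\infty$,
$$\log\mathbb E|M(\lambda)|=\tfrac12\mathrm{Ei}(\lambda)+O\big(\lambda^Ce^{3\lambda/4}\big),$$
$$\log_b\mathbb E|G_b(\lambda)|=\tfrac12\mathrm{Ei}(\lambda)+O\big(\lambda^Ce^{(1-\frac1{2b})\lambda}\big).$$
In particular, both quantities are asymptotic to $e^\lambda/(2\lambda)$.

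Thus the growth rate suggested in [6] is false.

**Theorem 2.** For every $\lambda>0$ there is $\sigma>0$ with $\mathbb Ee^{\sigma|M(\lambda)|}<\infty$. For every $k\ge1$, the function $\lambda\mapsto\mathbb E|M(\lambda)|^k$ is real analytic on $(0,\infty)$.

**Theorem 3.** Let $\chi=\mathbb E|M(\lambda)|$. Let $d_{\rm TV}(t)$ be the total variation distance between $M(\lambda)$ and the cluster process run for time $t$ from a single vertex. For each $x\in(0,1)$, as $\lambda\to\infty$,
$$\mathbb P\big(\log|M(\lambda)|\ge\log\chi-e^{x\lambda}\big)\to\sqrt x,\qquad d_{\rm TV}\big(\log\chi-e^{x\lambda}\big)\to\sqrt x .$$
Consequently $2\lambda e^{-\lambda}\log|M(\lambda)|\to1$ in probability. Moreover, $d_{\rm TV}(c\,e^\lambda/(2\lambda))$ tends to $1$ if $c<1$ and to $0$ if $c>1$.

The idea behind Theorem 1 is as follows. A block of the graph at scale $t$ typically has one large cluster, of density $a$ say. This cluster misses the large clusters of all other blocks with probability about $e^{-\lambda a^2}$, which suggests the flow
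$$\frac{da}{dt}=-a\,e^{-\lambda a^2}.$$
This flow takes time about $\frac12\mathrm{Ei}(\lambda)$ to make $a$ small. Sections 4 and 5 establish it with an exponentially small relative error. Section 3 controls the remaining scales.

The self-similarity we use comes from [4, 5, 6], and largest clusters are also followed through the scales in [4]. Our main tool is the magnetisation in an external field, as in [1], with the field tuned to the value $\lambda a$.

## 2. Setup

We treat two cases together.

**(A)** Here $b=2$, $\gamma=1$ and $t\in[0,\infty)$. Let $T_t$ be the genealogical tree of a rate-one Yule process run for time $t$. To build the infinite tree $T$, take a ray $o,o_1,o_2,\dots$. Give $o_i$ the *age* $s_i$, where $s_1<s_2<\cdots$ is a rate-one Poisson process. Join $o_i$ by an edge to the apex of an independent copy of $T_{s_i}$.

**(S)** Here $b\ge2$, $\gamma=\log b$ and $t\in\{0,1,\dots\}$. Let $T_t$ be the complete $b$-ary tree of height $t$. To build $T$, give $o_i$ age $i$ and join it to $b-1$ copies of $T_{i-1}$.

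The *Poisson edge model* on a tree places independent $\mathrm{Po}(\lambda J(x,y))$ numbers of edges between distinct leaves $x,y$, where $J(x,y)=b^{1-\operatorname{dist}(x,y)}$. Let $\Gamma$ be this model on $T$, let $K$ be the cluster of $o$, and put $\chi=\mathbb E|K|$. By [5, 6], $K$ is almost surely finite, and has the law of $M(\lambda)$ in case (A) and of $G_b(\lambda)$ in case (S).

A non-backtracking random walk from the leaf $x$ ends at the leaf $y$ with probability $J(x,y)$. Hence $\sum_yJ(x,y)\le1$. The leaves in the trees attached to $o_i$ have total weight $\sum_yJ(o,y)=(b-1)b^{-i}$, so equality holds for $x=o$.

Let $B_t$, called a *block*, be the Poisson edge model on $T_t$. Give a vertex $x$ the *mass* $m(x)=b^{-\operatorname{depth}(x)}$, so that the total mass is 1. Let $\xi_t$ be the mass of the cluster of a vertex chosen according to $m$. In case (A), this rooted cluster is the cluster process at time $t$, started from a single vertex.

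The size $|B_t|$ is geometric with mean $e^t$ in case (A), and equals $b^t$ in case (S). Therefore $Z_t=e^{-\gamma t}|B_t|$ satisfies
$$\mathbb EZ_t=1,\qquad\mathbb EZ_t^2\le2,\qquad\mathbb Ee^{Z_t/2}\le2.\tag{1}$$

### Block decomposition

Replace each leaf of $T$ by an independent copy of $T_t$, add $t$ to the old ages, and choose a new root according to $m$ in the copy at $o$. The result has the law of $T$. In case (A), this is because the splits along the new root's line of descent form a rate-one Poisson process, with independent Yule trees branching off.

By Poisson splitting, we can therefore sample $K$ as follows. Take $\Gamma$ and replace each vertex $v$ by an independent copy $B_v$ of $B_t$. Move each edge-end at $v$, and the root mark if $v=o$, to an independent $m$-distributed vertex of $B_v$. Then take the cluster of the root. We call this the *block decomposition at time $t$*.

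Let $C_o$ be the cluster of the root within $B_o$. Then
$$\theta_t:=\mathbb E[1-e^{-\lambda\xi_t}]=\mathbb P(K\ne C_o)=\mathbb P(K\not\subseteq B_o).\tag{2}$$
The block $B_o$ consists of the vertices whose most recent common ancestor with the root has age at most $t$. So $\theta_t$ is non-increasing.

### Joining blocks

The *join* of $b$ blocks is formed by adding $\mathrm{Po}(\lambda m(x)m(y)/b)$ edges between each pair $x,y$ in different blocks, and then dividing all masses by $b$. Let $B_t^+$ be the join of $b$ independent copies of $B_t$.

Write $\partial$ for $d/dt$ in case (A), and for the forward difference in case (S). If $F$ is a function of blocks with $F(B)=O(|B|)$, then
$$\partial\,\mathbb EF(B_t)=\mathbb EF(B_t^+)-\mathbb EF(B_t).\tag{3}$$
In case (S) this holds because $B_{t+1}$ has the law of $B_t^+$. In case (A), conditioning on the first split gives
$$\mathbb EF(B_t)=e^{-t}F(B_0)+\int_0^te^{s-t}\,\mathbb EF(B_s^+)\,ds,$$
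and the integrand is continuous.

## 3. Exponential tails and analyticity

In this section $\lambda>0$ is arbitrary.

**Lemma 4.** Let $s$ be a positive integer and suppose $\theta_t+e^{-s/2}\le\rho<1$. Then for all integers $k\ge0$,
$$\theta_{t+ks}\le\theta_t\Big(\frac{1-e^{-\lambda\rho}}{1-e^{-\lambda}}\Big)^k .$$

*Proof.* Since $\theta$ is non-increasing, it suffices to treat $k=1$. Use the block decomposition at time $t$.

Call a vertex $v$ of $\Gamma$ *far* if its most recent common ancestor with $o$ in $T$ has age greater than $s$. The far vertices have total weight $\sum_v J(o,v)=b^{-n}$, where $n$ counts the $o_i$ of age at most $s$. In both cases $\mathbb Eb^{-n}\le e^{-s/2}$.

For $v\ne o$, call a cluster $D$ of $B_v$ *dangerous* if $v$ is far or if $D$ has an edge to a vertex outside $D\cup C_o$. This does not depend on the edges leaving $C_o$. Put
$$W=\sum_{v\ne o}J(o,v)\sum_{D\subseteq B_v\text{ dangerous}}m(D).$$
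Given $T$, $B_o$ and $C_o$, the inner sum has mean at most $\theta_t$ when $v$ is not far. Hence $\mathbb E[W\mid B_o,C_o]\le\rho$.

If no edge joins $C_o$ to a dangerous cluster, then $K$ meets no far block. By Jensen's inequality,
$$1-\theta_{t+s}\ge\mathbb Ee^{-\lambda m(C_o)W}\ge\mathbb Ee^{-\lambda\rho\xi_t}.$$
The function $z\mapsto1-(1-z)^\rho$ is convex and vanishes at 0, so $(1-e^{-\rho y})/(1-e^{-y})$ increases in $y$. The lemma follows because $\xi_t\le1$. ∎

Since $\theta_0<1$, the lemma gives $\theta_t\to0$. By concavity we also have
$$\mathbb E\xi_t\le\theta_t/(1-e^{-\lambda}).\tag{4}$$

**Lemma 5.** If $60\lambda e^{7\lambda}\sqrt{\mathbb E\xi_t}\le1$, then $\mathbb E\exp(e^{-\gamma t}|K|/4)\le4e^{7\lambda}$.

*Proof.* Put $q=\mathbb E\xi_t$ and $\sigma=e^{-\gamma t}/4$, and use the block decomposition at time $t$. Call a vertex $v$ of $\Gamma$ *open* if two of its $d_v$ edge-ends land in the same cluster of $B_v$.

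Given $\Gamma$, the blocks and the positions of their edge-ends are independent over $v$, and $v$ is open with probability at most $\binom{d_v}2q$. By (1) and Cauchy–Schwarz,
$$\mathbb E[e^{\sigma|B_v|}\mid\Gamma]\le\sqrt2,\qquad\mathbb E[e^{\sigma|B_v|}\mathbf 1_{v\text{ open}}\mid\Gamma]\le d_v\sqrt q .$$

Let $S$ be the component of $o$ in the subgraph of $\Gamma$ induced by $o$ and the open vertices. It is almost surely finite. A self-avoiding path can enter $B_v$ and leave it again only if $v$ is open. So $K$ lies in the blocks indexed by $S$ and its neighbours, and there are at most $\sum_{v\in S}d_v$ neighbours.

Sum over the possible values of $S$ and use $d\,2^{d/2}\le e^d$. This gives
$$\mathbb E[e^{\sigma|K|}\mid\Gamma]\le2\sum_{A\ni o}q^{(|A|-1)/2}e^{2\ell(A)}\mathbf 1_{\Gamma[A]\text{ connected}},$$
where $A$ is finite and $\ell(A)$ is the number of edges of $\Gamma$ meeting $A$.

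Given $T$, the variable $\ell(A)$ is Poisson with mean at most $\lambda|A|$. Weighting by $e^{2\ell(A)}$ multiplies the intensities of these edges by $e^2$, with normalising constant at most $e^{(e^2-1)\lambda|A|}\le e^{7\lambda|A|}$. Therefore
$$\mathbb E\big[e^{2\ell(A)}\mathbf 1_{\Gamma[A]\text{ connected}}\mid T\big]\le e^{7\lambda|A|}\sum_{H\text{ a tree on }A}\ \prod_{xy\in H}e^2\lambda J(x,y).$$

There are at most $4^{n-1}$ rooted plane trees with $n$ vertices, and $\sum_yJ(x,y)\le1$. So the sum of $\prod_{xy\in H} J(x,y)$ over all $n$-vertex trees $H$ containing $o$ is at most $4^{n-1}$. Since $8e^2<60$,
$$\mathbb Ee^{\sigma|K|}\le2e^{7\lambda}\sum_{n\ge1}\big(4e^2\lambda e^{7\lambda}\sqrt q\big)^{n-1}\le4e^{7\lambda}.\qquad∎$$

**Proof of Theorem 2.** By (4), Lemma 5 applies for large $t$. This gives the exponential moment.

For analyticity we use Kesten's argument [7, 8], conditionally on $T$. For a finite set $A\ni o$, let $w(A)\le|A|$ be the sum of $J$ over pairs meeting $A$. Put
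$$P_A(z)=e^{-zw(A)}\sum_H\prod_{xy\in H}\big(e^{zJ(x,y)}-1\big),$$
where $H$ ranges over connected simple graphs on $A$. Then $P_A$ is entire, and $P_A(\lambda)$ is the probability, given $T$, that $K$ has vertex set $A$.

The sum over $H$ has nonnegative Taylor coefficients. Hence, for complex $z$ with $|z-\lambda|\le\delta\le1$,
$$|P_A(z)|\le e^{2\delta|A|}P_A(\lambda+\delta).$$
Since $|K|$ is stochastically increasing in $\lambda$,
$$\mathbb E\sum_A|A|^k\sup_{|z-\lambda|\le\delta}|P_A(z)|\le\mathbb E\big[|M(\lambda+1)|^ke^{2\delta|M(\lambda+1)|}\big].$$
This is finite for small $\delta$. By dominated convergence and Morera's theorem, $\mathbb E\sum_A|A|^kP_A(z)$ is holomorphic near $\lambda$. ∎

## 4. One renormalisation step

From now on, fix $\varepsilon\in(0,1/8]$ and let $\lambda$ be large. We write $f\lesssim g$ or $f=\tilde O(g)$ if $|f|\le\lambda^Cg$ for all $\lambda\ge\lambda_0$, where $C$ and $\lambda_0$ depend only on $b$ and $\varepsilon$. In particular, these bounds are uniform in $t$, which we often omit from the notation.

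Call a cluster *heavy* if its mass exceeds $1/\lambda$, and *light* otherwise. Let $Y$ and $Y^+$ be the total masses of the heavy clusters of $B_t$ and $B_t^+$. Put
$$a=\mathbb EY,\qquad V=\operatorname{Var}Y,\qquad h=\lambda a,\qquad\beta=\lambda a^2,\qquad\eta=e^{-\beta/(2b)}.$$

Mass and cardinality behave differently on a Yule tree, so we need to follow both. We define two laws for a block $\hat B$ with a tagged cluster $C$:

- the *mass tag*: $\ \mathbb Ef(\hat B,C)=\mathbb E\sum_Dm(D)f(B_t,D)$;
- the *count tag*: $\ \mathbb Ef(\hat B,C)=e^{-\gamma t}\,\mathbb E\sum_D|D|f(B_t,D)$.

The sums run over the clusters of $B_t$. The two laws coincide in case (S). By (1), $\mathbb E[Z_t;Z_t>3\lambda]\le e^{-\lambda}$ for large $\lambda$. So both tags satisfy
$$\mathbb Ef(\hat B)\le3\lambda\,\mathbb Ef(B_t)+e^{-\lambda}\qquad\text{whenever }0\le f\le1.\tag{5}$$

Put $\zeta=m(C)$ and $p=\mathbb P(\zeta>1/\lambda)$. For the mass tag, $\zeta$ has the law of $\xi$ and $p=a$.

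Join $\hat B$ with independent copies $B^2,\dots,B^b$ of $B_t$, and let $\zeta^+$ be the mass of the resulting cluster containing $C$. By (3) and symmetry, for bounded $f$,
$$\partial\,\mathbb Ef(\zeta)=r\big(\mathbb Ef(\zeta^+)-\mathbb Ef(\zeta)\big).\tag{6}$$
Here $r=2$ for the count tag in case (A), and $r=1$ otherwise. In the former case, (3) contributes $2\mathbb Ef(\zeta^+)-\mathbb Ef(\zeta)$, and differentiating the factor $e^{-t}$ contributes $-\mathbb Ef(\zeta)$.

Call the time $t$ *good* if $a\ge\varepsilon$ and
$$V\le\lambda^3e^{-\beta},\qquad\mathbb E[\zeta e^{-h\zeta}]\le\lambda e^{-\beta}\ \text{ for both tags.}\tag{7}$$

**Proposition 6.** At a good time, the following hold for both tags.

(a) $|\mathbb EY^+-a|\le e^b\lambda^2e^{-\beta}$ and $\mathbb E(Y^+-a)^2\le\frac34V+3e^b\lambda^2e^{-\beta}$.

(b) $\mathbb E[\zeta^+e^{-h\zeta^+}]\le\frac12\mathbb E[\zeta e^{-h\zeta}]+2e^{-\beta}$.

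(c) $\mathbb Ee^{-h\zeta^+}-\mathbb Ee^{-h\zeta}=(p+\tilde O(\eta))e^{-\beta}$.

*Proof.*

**Step 1: part (a).** Let $Y_1,\dots,Y_b$ be the heavy masses of the blocks forming $B_t^+$, and put $\Delta=Y^+-\frac1b\sum_j Y_j$. Then $|\Delta|$ is at most the mass in $B_t^+$ of the vertices whose cluster changes between heavy and light. In particular $|\Delta|\le1$.

A heavy cluster can become light only if its mass is at most $b/\lambda$. A light cluster of mass $x$ can become heavy only if it receives a new edge, which has probability at most $\lambda x$. Since $h\le\lambda$, (7) gives
$$\mathbb E\Delta^2\le\mathbb E|\Delta|\le\lambda\,\mathbb E[\xi;\xi\le b/\lambda]\le e^b\lambda^2e^{-\beta}.$$
Part (a) follows from $(x+y)^2\le\frac32x^2+3y^2$ and $\operatorname{Var}(\frac1b\sum_j Y_j)\le V/2$.

**Step 2: the structure of a block.** Let $X$ be the largest mass of a heavy cluster of $B_t$, with $X=0$ if there is none. Write $\bar x=\min(x,a)$. Put
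$$Q=\sum_Dm(D)^2e^{-hm(D)},$$
so that $\mathbb EQ=\mathbb E[\xi e^{-h\xi}]\lesssim e^{-\beta}$.

We have $e^{-h\bar X}\le e^{-\beta}+\mathbf 1_{Y=0}+\lambda^2Q$ and $\mathbb P(Y=0)\le V/a^2$. Thus $\mathbb Ee^{-h\bar X}\lesssim e^{-\beta}$. Also $\mathbb E[\zeta e^{-h\bar\zeta}]\lesssim e^{-\beta}$ by (7). Jensen's inequality for the power $u/h$, together with $\zeta\le\zeta^{u/h}$, now gives
$$\mathbb Ee^{-u\bar X}\lesssim e^{-ua},\qquad\mathbb E[\zeta e^{-u\bar\zeta}]\lesssim e^{-ua},\qquad\text{uniformly for }0\le u\le h.\tag{8}$$

Put $\delta=e^{-\beta/4}\le\eta$. Call a block *regular* if it has exactly one heavy cluster and the mass of that cluster is within $\delta$ of $a$.

If there are two heavy clusters, one of them has mass at most $Y/2$. In that case either $Y>a+1/\lambda$ or $Q\ge\lambda^{-2}e^{-(\beta+1)/2}$. By Chebyshev's and Markov's inequalities, this has probability $\lesssim e^{-\beta/2}$. Also $\mathbb P(|Y-a|>\delta)\lesssim e^{-\beta/2}$. Using (5), we obtain
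$$\mathbb P(B_t\text{ is irregular})+\mathbb P(\hat B\text{ is irregular})\lesssim e^{-\beta/2}.\tag{9}$$

We next claim that
$$\mathbb Ee^{-hX/b}\le(1+\tilde O(\eta))e^{-\beta/b},\qquad\mathbb E\big[(1\wedge\lambda\zeta)e^{-h\zeta/b}\big]\le(p+\tilde O(\eta))e^{-\beta/b}.\tag{10}$$
Irregular blocks contribute $\lesssim e^{-\beta/b-\beta/4}$ to either expectation, by Cauchy–Schwarz, (9), and (8) with $u=2h/b$. The event that $C$ is light contributes $\lesssim e^{-\beta}$ to the second expectation, by (7). In the remaining cases the relevant mass is at least $a-\delta$, and $e^{h\delta}=1+\tilde O(\eta)$. This proves (10).

Let $\mathcal A$ be the event that, in the join, $C$ has an edge to a heavy cluster of one of $B^2,\dots,B^b$.

**Step 3: the contribution of $\mathcal A^c$.** Put $u=\lambda\zeta/b$. For each fixed value of $u$, Taylor's formula gives $|\mathbb Ee^{-uY}-e^{-ua}|\le u^2V/2$. Since $B^2,\dots,B^b$ are independent,
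$$\mathbb P(\mathcal A^c\mid\hat B,C)=e^{-h\zeta(b-1)/b}+\tilde O(\zeta e^{-\beta}).$$

On $\mathcal A^c$ we have
$$0\le\zeta^+-\zeta/b\le\sum_D\mathbf 1_{C\text{ has an edge to }D}\big(m(D)+\mathbf 1_{D\text{ has an edge to a vertex outside }C\cup D}\big),$$
where $D$ ranges over the light clusters of $B^2,\dots,B^b$. Given the blocks, the two indicators in each term are independent, with means at most $\lambda\zeta m(D)$ and $\lambda m(D)$. In each block, the light clusters satisfy $\sum_D m(D)^2\le eQ$. Hence
$$\mathbb E\big[(\zeta^+-\zeta/b)\mathbf 1_{\mathcal A^c}\mid\hat B,C\big]\lesssim\zeta e^{-\beta}.$$

Let $f(x)$ be $e^{-hx}$ or $xe^{-hx}$. On $[\zeta/b,1]$, both $|f|$ and $|f'|$ are at most $2\lambda e^{-h\zeta/b}$. The estimates above therefore give
$$\mathbb E[f(\zeta^+);\mathcal A^c]=\mathbb E\big[f(\zeta/b)e^{-h\zeta(b-1)/b}\big]+\tilde O\big(e^{-\beta}\,\mathbb E[\zeta e^{-h\zeta/b}]\big).$$
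By (8), this yields
$$\begin{aligned}\mathbb E[e^{-h\zeta^+};\mathcal A^c]&=\mathbb Ee^{-h\zeta}+\tilde O(\eta e^{-\beta}),\\ \mathbb E[\zeta^+e^{-h\zeta^+};\mathcal A^c]&=\tfrac1b\,\mathbb E[\zeta e^{-h\zeta}]+\tilde O(\eta e^{-\beta}).\end{aligned}\tag{11}$$

Since $\zeta^+\le1$, parts (b) and (c) will follow from (11) once we prove
$$\mathbb E[e^{-h\zeta^+};\mathcal A]=(p+\tilde O(\eta))e^{-\beta}.\tag{12}$$

**Step 4: the upper bound in (12).** Let $D_j$ be a heavy cluster of $B^j$ of largest mass $X_j$, with $D_j=\varnothing$ if there is none. Let $\mathcal I\subseteq\{2,\dots,b\}$ be the set of $j$ for which $D_j$ is connected to $C$ inside $C\cup D_2\cup\dots\cup D_b$.

Fix $I\subseteq\{2,\dots,b\}$, let $I^c$ be its complement in $\{2,\dots,b\}$, and write $X_I=\sum_{j\in I}X_j$. On $\mathcal A\cap\{\mathcal I=I\}$ we have $\zeta^+\ge(\zeta+X_I)/b$, and both of the following hold:

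- there is no edge between $C\cup\bigcup_{j\in I}D_j$ and $\bigcup_{j\in I^c}D_j$;
- $C$ has an edge to a heavy cluster of another block, other than the $D_j$ with $j\in I^c$.

Given the blocks, these two events are independent. If $I=\varnothing$, the second requires some $B^j$ to be irregular. Hence
$$\mathbb E[e^{-h\zeta^+};\mathcal A,\mathcal I=I]\le\mathbb E\Big[(1\wedge\lambda\zeta)\exp\Big(-\frac\lambda b(\zeta+X_I)(a+X_{I^c})\Big)R_I\Big],\tag{13}$$
where $R_I=1$ for $I\neq\varnothing$, and $R_\varnothing$ is the number of irregular blocks among $B^2,\dots,B^b$. Put $k=|I|$ and $l=|I^c|$, so that $k+l=b-1$. There are three cases.

*Case $l=0$.* The right side of (13) factorises. By (10), it is at most $(p+\tilde O(\eta))e^{-\beta}$.

*Case $k,l\ge1$.* Replace $\zeta$ and each $X_j$ in the exponent by $\bar\zeta$ and $\bar X_j$, which only increases the bound. Integrate out the $X_j$ with $j\in I^c$, using (8) with $u=\frac\lambda b(\bar\zeta+\sum_{j\in I}\bar X_j)\le h$. Then integrate out the remaining variables, using (8) with $u=h(1+l)/b\le h$. The right side of (13) is thus
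$$\lesssim\mathbb E\Big[\zeta\exp\Big(-\frac{h(1+l)}b\Big(\bar\zeta+\sum_{j\in I}\bar X_j\Big)\Big)\Big]\lesssim e^{-\beta(1+l)(1+k)/b}\le\eta e^{-\beta},$$
because $(1+l)(1+k)=b+kl\ge b+1$.

*Case $k=0$.* Make the same replacement, and put $u=\lambda\bar\zeta/b\le h/2$. For each fixed value of $u$, Cauchy–Schwarz, (8) and (9) give
$$\mathbb E[e^{-u\bar X};B_t\text{ irregular}]\lesssim e^{-ua-\beta/4}.$$
Apply (8) to the other blocks. The right side of (13) is then $\lesssim e^{-\beta/4}\,\mathbb E[\zeta e^{-h\bar\zeta}]\lesssim\eta e^{-\beta}$.

Summing over $I$ proves the upper bound.

**Step 5: the lower bound in (12).** By (9), with probability at least $p-\tilde O(\eta)$ the cluster $C$ is heavy and both $\hat B$ and $B^2$ are regular. Given such blocks, $\mathcal A$ fails with probability at most $e^{-\lambda(a-\delta)^2/b}\lesssim\eta$. So $\mathbb P(\mathcal A)\ge p-\tilde O(\eta)$.

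By (a) and Chebyshev's inequality, $\mathbb P(Y^+>a+\delta)\lesssim e^{-\beta/2}$. Apply (5) to the conditional probability of this event given the first block. This shows that the same bound holds when the first block is $\hat B$. A cluster of mass greater than $a+\delta$ is heavy, so $\mathbb P(\zeta^+>a+\delta)\lesssim\eta$. Therefore
$$\mathbb E[e^{-h\zeta^+};\mathcal A]\ge(p-\tilde O(\eta))e^{-\beta-h\delta}.$$
This completes the proof of (12), and of the proposition. ∎

## 5. Integrating the flow

For $u\in[\varepsilon,1)$, let $\tau_u=\min\{t:a_t\le u\}$, and put $\tau=\tau_\varepsilon$. These times are finite, because $a_t\le\theta_t/(1-e^{-1})\to0$.

**Lemma 7.** The bounds (7) hold for all $t\le\tau$. In particular, every $t<\tau$ is good.

*Proof.* Put $\nu_t=e^{\beta_t}V_t$ and, for each tag, $n_t=e^{\beta_t}\mathbb E[\zeta_te^{-h_t\zeta_t}]$. Then $\nu_0=0$ and $n_0=1$. We must show that $\nu\le\lambda^3$ and $n\le\lambda$ up to time $\tau$.

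At a good time, (3) and Proposition 6(a) give
$$\partial a,\ \partial h,\ \partial\beta=\tilde O(e^{-\beta}).\tag{14}$$
Since $\beta\ge\varepsilon^2\lambda$, the changes in $h$ and $\beta$ contribute only $o(1)$ to $\partial n$ and $\partial\nu$. Equation (3) also gives $\partial V\le\mathbb E(Y^+-a)^2-V$. By (6) and Proposition 6(a),(b), at a good time we therefore have
$$\partial n\le r(3-n/2),\qquad\partial\nu\le4e^b\lambda^2-\nu/4.$$

In case (S), these say that $n_{t+1}\le n_t/2+3\le\lambda$ and $\nu_{t+1}\le\frac34\nu_t+4e^b\lambda^2\le\lambda^3$. The lemma follows by induction.

In case (A), any of the three quantities that equals its bound at a good time has strictly negative derivative there. By continuity, none can exceed its bound up to time $\tau$. ∎

**Lemma 8.**

(i) $\tau=\frac12\mathrm{Ei}(\lambda)+\tilde O\big(e^{(1-\frac1{2b})\lambda}\big)$.

(ii) For fixed $u\in(\varepsilon,1)$, we have $\tau-\tau_u=e^{\lambda u^2+o(\lambda)}$.

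(iii) For fixed $u\in[\varepsilon,1)$, at time $\tau_u$ we have $\theta=u+o(1)$ and, for each tag, $p=u^r+o(1)$.

*Proof.* Let $\phi_t$ be the magnetisation $1-\mathbb Ee^{-h_t\zeta_t}$ for the mass tag, and let $\psi_t$ be the same quantity for the count tag. For $h\le h'\le\lambda$ and $x\ge0$,
$$\big|1-e^{-h'x}-\mathbf 1_{x>1/\lambda}\big|\le e\lambda xe^{-hx}.$$
So Lemma 7 gives, for $t\le\tau$,
$$\phi=a+\tilde O(e^{-\beta}),\qquad\theta=a+\tilde O(e^{-\beta}),\qquad\psi=p+\tilde O(e^{-\beta}),\tag{15}$$
where $p$ refers to the count tag. By (14), $a_{\tau_u}=u+o(1)$. This proves (iii), except for the count tag in case (A).

For $t<\tau$, apply (6) and Proposition 6(c). The change in $h$ contributes $\tilde O(e^{-2\beta})$ to $\partial\phi$ and $\partial\psi$, by (14), (7) and Proposition 6(b). Using (15), we obtain
$$\partial\phi=-(\phi+\tilde O(\eta))e^{-\beta},\qquad\partial\psi=-r(\psi+\tilde O(\eta))e^{-\beta},\tag{16}$$
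where $r$ refers to the count tag.

In case (S), interpolate $\phi$ linearly between integers; it changes by $\tilde O(e^{-\beta})$ in each step. In both cases $\phi$ is strictly decreasing on $[0,\tau]$, and $\beta=\lambda\phi^2+\tilde O(e^{-\beta})$. Its inverse function therefore satisfies, except at finitely many points,
$$-\frac{dt}{d\phi}=\frac{e^{\lambda\phi^2}}{\phi}+\tilde O\big(e^{(1-\frac1{2b})\lambda\phi^2}\big).$$

The main term has antiderivative $\frac12\mathrm{Ei}(\lambda\phi^2)$. Since $\phi_0=1-e^{-\lambda}$, we have $\mathrm{Ei}(\lambda\phi_0^2)=\mathrm{Ei}(\lambda)+O(1)$. Also $\phi_{\tau_u}=u+o(1)$, and in particular $\mathrm{Ei}(\lambda\phi_\tau^2)=O(e^{\lambda/2})$. Integrating gives (i) and (ii).

Finally, in case (A), (16) gives $d\psi/d\phi=2\psi/\phi+o(1)$ uniformly. Hence $\frac d{d\phi}(\psi/\phi^2)=o(1)$. As $\psi_0/\phi_0^2=1+o(1)$, we get $\psi=\phi^2+o(1)$. This completes (iii). ∎

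## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** For the lower bound, use the block decomposition at time $\tau$. With $\zeta$ referring to the count tag, Lemma 8(iii) gives
$$\chi\ge\mathbb E|C_o|=\mathbb E\sum_Dm(D)|D|=e^{\gamma\tau}\,\mathbb E\zeta_\tau\ge e^{\gamma\tau}\frac{\varepsilon^2}{2\lambda}.$$

For the upper bound, Lemma 8(iii) gives $\theta_\tau\le2\varepsilon$. Fix an integer $s$ with $e^{-s/2}\le\varepsilon$. Apply Lemma 4 with $\rho=3\varepsilon$ and $k=\lceil e^{4\varepsilon\lambda}\rceil$ to get
$$\theta_{\tau+ks}\le\big(1-\tfrac12e^{-3\varepsilon\lambda}\big)^k\le\exp\big(-\tfrac12e^{\varepsilon\lambda}\big).$$
By (4), Lemma 5 applies at time $\tau+ks$. Jensen's inequality then gives
$$\chi\le4(7\lambda+\log4)\,e^{\gamma(\tau+ks)}.$$

Together, the two bounds show that for every fixed $\varepsilon\in(0,1/8]$,
$$\log\chi=\gamma\tau_\varepsilon+O(e^{4\varepsilon\lambda}).\tag{17}$$
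Take $\varepsilon=1/8$ and apply Lemma 8(i). ∎

**Proof of Theorem 3.** We are in case (A). Put $t=\log\chi-e^{x\lambda}$. Fix $0<u<\sqrt x<u'<1$, and choose $\varepsilon\le1/8$ with $4\varepsilon<u^2$. By (17) and Lemma 8(ii), for large $\lambda$,
$$\tau_{u'}+\lambda\le t\le\tau_u-2\lambda.$$

*Upper bounds.* By (2), Markov's inequality and Lemma 8(iii),
$$d_{\rm TV}(t)\le\theta_t\le\theta_{\tau_{u'}}=u'+o(1),$$
$$\mathbb P(|K|\ge e^t)\le\theta_{\tau_{u'}}+\mathbb P(|B_{\tau_{u'}}|\ge e^t)\le u'+o(1).$$

*Lower bounds.* We claim that
$$\mathbb P(|K|\ge e^{\tau_u-\lambda})\ge u-o(1).\tag{18}$$
Work at the good time $\tau_u$. By (9) and Lemma 8(iii), the probability that $\zeta\ge u/2$ is $u+o(1)$ for the mass tag and $u^2+o(1)$ for the count tag.

Call a cluster *rich* if it has mass at least $u/2$ and at least $e^{\tau_u-\lambda}$ vertices. A block has at most $2/u$ clusters of mass at least $u/2$. Hence
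$$\mathbb E\big[Z_{\tau_u};\,B_{\tau_u}\text{ has a rich cluster}\big]\ge u^2-o(1)-2e^{-\lambda}/u.$$
By (1) and Cauchy–Schwarz, a block has a rich cluster with probability at least $u^4/3$ for large $\lambda$.

Now use the block decomposition at time $\tau_u$. Fix $k$, and choose $k$ leaves $v\ne o$ of $T$ nearest to $o$, breaking ties by a rule depending only on $T$. The law of $T$ does not depend on $\lambda$.

With probability $u+o(1)$ we have $m(C_o)\ge u/2$. With probability at least $1-(1-u^4/3)^k$, one of the $k$ chosen blocks $B_v$ has a rich cluster. When both events occur, that cluster has no edge to $C_o$ with conditional probability at most $\max_v\exp(-\lambda J(o,v)u^2/4)$. The expectation of this maximum tends to 0 by dominated convergence. Letting $\lambda\to\infty$ and then $k\to\infty$ proves (18).

It follows that $\mathbb P(|K|\ge e^{t+\lambda})\ge u-o(1)$, whereas $\mathbb P(|B_t|\ge e^{t+\lambda})\le e^{-\lambda}$. So both $\mathbb P(|K|\ge e^t)$ and $d_{\rm TV}(t)$ are at least $u-o(1)$. Letting $u,u'\to\sqrt x$ proves the two limits.

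The convergence in probability follows from Theorem 1, by letting $x\uparrow1$ for the lower tail and using Markov's inequality for the upper tail. Finally, $d_{\rm TV}$ is non-increasing because $M(\lambda)$ is invariant. The cutoff statement therefore follows from Theorem 1 by letting $x\uparrow1$ and $x\downarrow0$. ∎
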